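# The Luce permuton at the microscopic scale, and the cycles of Luce permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borga, Chatterjee and Diaconis proved that Luce permutations with a convergent weight profile have a permuton limit. We strengthen this to a local limit theorem for the exact positions of many labels, with an explicit relative error and for arbitrary weights. We then answer their questions about cycles. We prove Poisson limits for short cycles, a Poisson–Dirichlet limit for long cycles, and a central limit theorem for the number of cycles. For the Sukhatme weights, the number of fixed points is asymptotically normal with centring and variance $e^{-1}\log n$.

## 1. Introduction

Fix positive weights $\theta_1,\dots,\theta_n$, which may depend on $n$. Draw the labels of $[n]$ without replacement, with probabilities proportional to their weights, and let $\sigma(i)$ be the step at which $i$ is drawn. Equivalently, $\sigma(i)$ is the rank of $T_i$ among independent exponential clocks $T_1,\dots,T_n$ of rates $\theta_1,\dots,\theta_n$ [3, Theorem 2.1]. Let $K_k$ be the number of $k$-cycles of $\sigma$, let $K=\sum_kK_k$, and put $L=\log n$.

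### 1.1 Previous results

The main theorem of Borga, Chatterjee and Diaconis [1] assumes that $\theta_{\lfloor nx\rfloor}\to f(x)\in(0,\infty)$ almost everywhere. It states that $\sigma$ converges in probability to the permuton with density
$$\rho(x,y)=\frac{f(x)e^{-f(x)F^{-1}(y)}}{\int_0^1f(z)e^{-f(z)F^{-1}(y)}dz},\qquad F(t)=1-\int_0^1e^{-tf(z)}dz .$$
This describes the points $(i,\sigma(i))$ in rectangles whose sides have order $n$. Chatterjee, Diaconis and Kim [3] had described the first and last labels drawn. Borga and Dubach [2] have since analysed the longest increasing subsequence.

Section 5.2 of [1] conjectures that $K_1$ is asymptotically Poisson with mean $\int_0^1\rho(x,x)dx$ when this is finite. It asks what happens for the Sukhatme weights $\theta_i=n+1-i$, where the integral diverges. It also leaves open the joint law of the $K_k$ and the law of $K$. The fixed point problem is still listed as open in [2], and I know of no later solution.

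Mukherjee [4] proved a local limit theorem for a fixed number of labels, and Poisson limits for short cycles, for a general class of random permutations. He assumes equicontinuity and a density that is continuous and strictly positive on the closed square. This excludes every nonconstant $f$, because $\rho(x,y)/\rho(x',y)\to0$ as $y\to1$ whenever $f(x)>f(x')$. Long cycles of other nonuniform models are studied in [5, 8].

### 1.2 The strengthened permuton theorem

Define
$$N(t)=\sum_ie^{-\theta_it},\qquad D(t)=-N'(t),\qquad m(t)=tD(t)=\sum_i\theta_it\,e^{-\theta_it}.$$
Define $0=t_0<\dots<t_n=\infty$ by $N(t_j)=n-j$. Put $m_j=m(t_j)$ for $j<n$, and $m_n=0$. The matrix
$$p(i,j)=e^{-\theta_it_{j-1}}-e^{-\theta_it_j}$$
is doubly stochastic. Hence $\rho_n(x,y)=n\,p(\lceil nx\rceil,\lceil ny\rceil)$ is a permuton density. For $j<n$, let
$$\chi_j(i,j')=\theta_it_j\mathbf 1\{j'>j\}+e^{-\theta_it_j}\mathbf 1\{j'<j\}.$$
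If $p(i,j')\ge n^{-3}$, then $\theta_it_{j'-1}\le3L$, and so $\chi_j(i,j')\le3L$.

**Theorem 1 (local limit theorem).** There is an absolute $n_0$ such that the following holds for $n\ge n_0$ and all positive weights. Let $i_1,\dots,i_k$ be distinct labels and $j_1,\dots,j_k<n$ distinct positions, with $p(i_a,j_a)\ge n^{-3}$ for all $a$. Put
$$\kappa_a=\sum_{b\ne a}\chi_{j_a}(i_b,j_b)\le3Lk,\qquad \Delta=L^4\sum_{a=1}^k\Big(\frac1{\sqrt{m_{j_a}}}+\frac{\kappa_a}{m_{j_a}}\Big).$$
If $\Delta\le1$, then
$$\left|\frac{\mathbb P(\sigma(i_a)=j_a\text{ for all }a)}{\prod_ap(i_a,j_a)}-1\right|\le\Delta .$$

When some $j_a=n$, we set $\Delta=\infty$. The later results use the following conditions, in which $c>0$ does not depend on $n$.

- **(M)** $\theta_{\lceil nx\rceil}\to f(x)$ in Lebesgue measure, with $0<f<\infty$.
- **(T)** After rescaling the weights, $\zeta(M):=\limsup_n\frac1n\#\{i:\theta_i\notin[1/M,M]\}\to0$ as $M\to\infty$.
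- **(I)** $m(t)\ge c\min\{N(t),n-N(t)\}$ for all $t>0$.
- **(E)** $\theta_i\le1/c$ for all $i$, and $\theta_i\ge c$ for $i>(1-c)n$.

The hypothesis of [1] implies (M). Each of (M) and (I) implies (T). Conditions (T) and (I) do not depend on the order of the weights. Condition (I) holds for every rearrangement of weights $\theta_i\asymp i^\alpha$, for any fixed $\alpha\in\mathbb R$ (Section 7.1). This includes the Sukhatme weights, Zipf weights, and all weights with bounded ratios.

**Theorem 2.**

(a) For all weights, with probability at least $1-2n^{-2}$,
$$\max_{a,b}\Big|\#\{i\le a:\sigma(i)\le b\}-\sum_{i\le a,\,j\le b}p(i,j)\Big|\le\sqrt{8nL}.$$
Thus $\sigma$ has a permuton limit if and only if $\rho_n\,dx\,dy$ converges weakly, and the convergence is then almost sure.

(b) Let $U_1,\dots,U_k$ be independent uniform labels, independent of $\sigma$. For all weights and $n\ge n_0$,
$$d_{TV}\Big(\mathrm{Law}\big((U_a,\sigma(U_a))_{a\le k}\big),\,(p/n)^{\otimes k}\Big)\le2k\eta_n,\qquad \eta_n=\frac1n\sum_j\min\{1,L^4m_j^{-1/2}\}.$$

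(c) Under (M), $\rho_n\to\rho$ in $L^1$, and for every fixed $k$,
$$n^k\,\mathbb P\big(\sigma(\lceil nx_a\rceil)=\lceil ny_a\rceil\text{ for all }a\le k\big)\longrightarrow\prod_{a\le k}\rho(x_a,y_a)\quad\text{in }L^1([0,1]^{2k}).$$

Parts (a) and (c) contain the main theorem of [1]. Part (a) is an elementary variant of the Hoeffding argument in [1], while the estimates on exact positions in (b) and (c) rest on Theorem 1. Under (I), the bound in (b) tends to zero for $k=o(\sqrt n/L^4)$. This range is optimal up to the logarithm, by the birthday problem for equal weights.

### 1.3 Cycles

**Theorem 3.** Under (T), the cycle lengths of $\sigma$, divided by $n$ and listed in decreasing order, converge in law to the Poisson–Dirichlet distribution $\mathrm{PD}(1)$.

**Theorem 4.** Under (M) and (E), the numbers
$$\lambda_k=\frac1k\int_{[0,1]^k}\rho(x_1,x_2)\rho(x_2,x_3)\cdots\rho(x_k,x_1)\,dx$$
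are finite. For every $d$, $(K_1,\dots,K_d)$ converges in law to independent Poisson variables with means $\lambda_1,\dots,\lambda_d$.

This proves the conjecture of [1] under (E), including the case $\theta_i=i/n$ simulated there. Neither half of (E) can be omitted. Take all weights equal to $1$, except for $\theta_1=n^2$, or except for $\theta_n=n^{-2}$. Then $\rho\equiv1$, but $\mathbb P(K_1\ge1)\to1$.

**Theorem 5.** Assume (I), and put $\Lambda_n=\log n+\sum_{k\ge1}(\operatorname{tr}p^k-1)/k$.

(a) $(K-\Lambda_n)/\sqrt{\Lambda_n}\Rightarrow\mathcal N(0,1)$.

(b) For fixed $d$, one can couple $\sigma$ with independent Poisson variables $Z_k$ of means $\operatorname{tr}p^k/k$ so that $K_k-Z_k=O_{\mathbb P}((\log\log n)^2)$ for $k\le d$.

(c) If (E) also holds, then $\Lambda_n=\log n+O(\log\log n)$.

**Theorem 6.** Let $\theta_i=(n+1-i)^\alpha$ with $\alpha>0$. Put
$$\gamma=\Gamma(1+1/\alpha),\quad g(s)=\alpha\gamma^\alpha e^{-\alpha s}\exp(-\gamma^\alpha e^{-\alpha s}),\quad a_k=g^{*k}(0),\quad A=1+\sum_{k\ge1}\frac{a_k}k .$$
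Then $A<\infty$ and $(K-AL)/\sqrt{AL}\Rightarrow\mathcal N(0,1)$. For fixed $d$, the variables $(K_k-a_kL/k)/\sqrt{a_kL/k}$, $k\le d$, converge jointly to independent standard normals. For the Sukhatme weights ($\alpha=1$), $g$ is the Gumbel density and $a_1=1/e$.

**Conventions.** Throughout, $n$ is large, and "whp" means with probability tending to one. The constants $c,C$ may change from line to line, and in Section 2 they are absolute. We write $S_j$ for the $j$th smallest clock and $W_j$ for the total weight remaining just before draw $j$. We use two classical facts about a uniform permutation of $r\to\infty$ points [6]. Its normalised cycle lengths converge to $\mathrm{PD}(1)$, and its number of cycles is asymptotically normal with centring and variance $\log r$.

## 2. Proof of Theorem 1

### 2.1 Deterministic estimates

Fix $j<n$ and write $t=t_j$, $m=m_j$, $u_i=\theta_it$. The measure $D(s)\,ds$ has mass one on $[t_{j-1},t_j]$, and
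$$p(i,j)=\int_{t_{j-1}}^{t_j}\frac{\theta_ie^{-\theta_is}}{D(s)}\,D(s)\,ds. \tag{1}$$
Since $D$ decreases and $\theta e^{-\theta s}\le1/(es)$,
$$t_{j-1}\ge t(1-1/m),\qquad p(i,j)\le2/m. \tag{2}$$
For $u\ge0$ and $r\in\{0,1,2\}$,
$$u^re^{-u(1-2/L)}\le e^8u^re^{-u}\mathbf 1\{u\le4L\}+1/n. \tag{3}$$
If $m\ge1$, this gives
$$\sum_iu_i^2e^{-u_i(1-2/L)}\le CLm. \tag{4}$$
The left side of (4) bounds $t^2|D'(s)|$ for $|s/t-1|\le1/L$. For such $s$,
$$D(s)=D(t)\big(1+O(L|s/t-1|)\big). \tag{5}$$
Combining (1), (2) and (5), we obtain
$$p(i,j)=\frac{\theta_ie^{-\theta_it}}{D(t)}\big(1+O(L/m)\big)\qquad\text{if }m\ge L^2\text{ and }u_i\le4L. \tag{6}$$

### 2.2 An exact formula

Let $I_-,I_+$ be disjoint sets of labels with $|I_-|\le j-1$ and $|I_+|\le n-j+1$. Set $\tilde T_i=0$ on $I_-$, $\tilde T_i=\infty$ on $I_+$, and $\tilde T_i=T_i$ elsewhere. Let $S$ be the $(j-1)$th smallest $\tilde T_i$, with $S=0$ if $j=1$. Let $V=\sum_i\theta_i\mathbf 1\{\tilde T_i>S\}$.

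Order the pairs in Theorem 1 so that $j_1<\dots<j_k$. Write $(S^a,V^a)$ for the pair $(S,V)$ with $j=j_a$, $I_-=\{i_b:b<a\}$ and $I_+=\{i_b:b\ge a\}$.

**Lemma 7.** We have
$$\mathbb P(\sigma(i_a)=j_a\text{ for all }a)=\mathbb E\prod_{a=1}^k\frac{\theta_{i_a}e^{-\theta_{i_a}S^a}}{V^a},$$
and every factor is at most $1$.

*Proof.* Fix an order $\omega$ of the other $n-k$ labels, and let $W'_h$ be their remaining weight before the $h$th of them is drawn. Insert each $i_a$ after $j_a-a$ of them, keeping $i_1,\dots,i_k$ in order. Put $w_h=\sum_{a:\,j_a-a\ge h}\theta_{i_a}$. The Luce probability of the resulting order, divided by that of $\omega$, is
$$\prod_a\frac{\theta_{i_a}}{V^a}\ \prod_h\frac{W'_h}{W'_h+w_h}.$$
Given $\omega$, the gaps between successive clocks of the other labels are independent exponentials of rates $W'_h$. Hence the second product equals $\mathbb E[\exp(-\sum_a\theta_{i_a}S^a)\mid\omega]$. Now average over $\omega$. The last assertion holds because $V^a\ge\theta_{i_a}$. ∎

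**Lemma 8.** For general $j<n$ and $I_\pm$ as above, put $\kappa=\sum_{I_+}u_i+\sum_{I_-}e^{-u_i}$. Suppose that $L(m^{-1/2}+\kappa/m)\le\delta\le L^{-2}$. Then, with probability at least $1-8e^{-c\delta^2m}$,
$$|S/t-1|\le\delta\qquad\text{and}\qquad|V/D(t)-1|\le CL\delta .$$

*Proof.* Put $Z(s)=\#\{i:\tilde T_i>s\}$, $V(s)=\sum_i\theta_i\mathbf 1\{\tilde T_i>s\}$ and $s_\pm=t(1\pm\delta)$. By (3),
$$\mathbb EZ(s_\pm)=N(s_\pm)+O(\kappa+1),\qquad t\,\mathbb EV(s_\pm)=tD(s_\pm)+O(L\kappa+1).$$
We have $Z(S)=N(t)+1$ and $\kappa+1\le\delta m/L$. So (5) gives
$$\mathbb EZ(s_\pm)-Z(S)=\mp\delta m\,(1+O(1/L)),\qquad t\,\mathbb EV(s_\pm)=m\,(1+O(L\delta)).$$
Also $\operatorname{Var}Z(s_\pm)\le s_\pm D(s_\pm)\le2m$. By Bernstein's inequality, $Z(s_-)>Z(S)>Z(s_+)$ except with probability $4e^{-c\delta^2m}$. On this event $s_-<S<s_+$, and so $V(s_+)\le V\le V(s_-)$.

A Bernoulli variable $\xi$ of mean $q$ satisfies $\log\mathbb Ee^{z(\xi-q)}\le qz^2e^{|z|}$. By (4), for $s\in\{s_-,s_+\}$,
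$$\log\mathbb E\exp\big(\pm\delta t(V(s)-\mathbb EV(s))\big)\le\delta^2\sum_iu_i^2e^{-u_i(1-2\delta)}\le CL\delta^2m .$$
Markov's inequality now gives $t|V(s)-\mathbb EV(s)|\le(C+1)L\delta m$, except with probability $2e^{-L\delta^2m}$. ∎

### 2.3 Conclusion

Let $Y_a$ be the $a$th factor in Lemma 7 divided by $p(i_a,j_a)$. Then $Y_a\le n^3$, and we must estimate $\mathbb E\prod_aY_a$.

Fix $a$ and write $m=m_{j_a}$. Since $\Delta\le1$, we have $m\ge L^8$. By (2) and $\theta_{i_a}t_{j_a-1}\le3L$, we have $\theta_{i_a}t_{j_a}\le4L$. So the $\kappa$ of Lemma 8 is at most $\kappa_a+4L$. Put
$$\delta_a=2L(m^{-1/2}+\kappa_a/m)\le2L^{-3},\qquad q_a=\frac1{L\delta_a}\le\frac{\sqrt m}{L^2}.$$
Lemma 8 and (6) give an absolute constant $C_1$ such that
$$\mathbb P(|\log Y_a|>C_1L\delta)\le8e^{-c\delta^2m}\qquad(\delta_a\le\delta\le L^{-2}). \tag{7}$$
Apply (7) at the multiples $l\delta_a\le L^{-2}$ and at $\delta=L^{-2}$. Since $\delta_a^2m\ge L^2$,
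$$\mathbb EY_a^{q_a}\le e^{C_1}+\sum_{l\ge1}8e^{C_1(l+1)-cl^2L^2}+8n^{3q_a}e^{-cm/L^4}\le C.$$
The last term is bounded because $3Lq_a\le3\sqrt m/L$ and $m/L^4\ge\sqrt m$.

Now $\sum_a1/q_a=2\Delta/L^2\le1$, so Hölder's inequality gives
$$\mathbb E\prod_aY_a\le C^{2\Delta/L^2}\le1+\Delta .$$
For the lower bound, use (7) at $\delta_a$ and a union bound:
$$\mathbb E\prod_aY_a\ge e^{-2C_1\Delta/L^2}\big(1-8ke^{-cL^2}\big)\ge1-\Delta .$$
The last step uses $\Delta\ge kL^4/\sqrt n$, which holds because every $m_j\le n$. ∎

## 3. Proof of Theorem 2

**(a)** By Hoeffding's inequality, all $n^2$ counts $\#\{i\le a:T_i\le t_b\}$ lie within $\sqrt{2nL}$ of their means, except with probability $2n^{-2}$. These means are the sums in the statement. The sets $\{i:T_i\le t_b\}$ and $\{i:\sigma(i)\le b\}$ are nested. By the case $a=n$, their sizes differ by at most $\sqrt{2nL}$. This proves the bound, and the rest follows from Borel–Cantelli.

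**(b)** With $u_i=\theta_it_j$ and $j<n$,
$$\sum_{i,j'}p(i,j')\chi_j(i,j')\le\sum_i\big(u_ie^{-u_i}+e^{-u_i}(1-e^{-u_i})\big)\le2m_j. \tag{8}$$
Let $Q=(p/n)^{\otimes k}$. Since $d_{TV}(P,Q)=\sum(Q-P)^+$, Theorem 1 bounds the distance by
$$Q(\text{a label or a position repeats})+Q(\text{some }p(i_a,j_a)<n^{-3})+\mathbb E_Q\min(1,\Delta). \tag{9}$$
By (8), this is at most $k^2/n+k/n^2+k\eta_n+2L^4k^2/n$. We may assume $2k\eta_n<1$. Since $\eta_n\ge L^4/\sqrt n$, we then have $k\le\sqrt n/(2L^4)$, so the three terms other than $k\eta_n$ sum to at most $k\eta_n$.

**Bulk estimates.** Assume (T). Call $[\epsilon n,(1-\epsilon)n]$ the $\epsilon$-bulk. We have
$$N(t)/n\le\zeta(M)+e^{-t/M}+o(1),\qquad 1-N(t)/n\le\zeta(M)+Mt+o(1).$$
So for $j$ in the $\epsilon$-bulk, $t_{j-1}$ and $t_j$ lie in a fixed compact subset of $(0,\infty)$. On that set $D(t)\asymp n$, because $D(t)\le n/t$ and half of the weights lie in a fixed interval $[1/M_0,M_0]$. By (1) and (2), for $j$ in the $\epsilon$-bulk,
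$$m_j\ge c_\epsilon n,\qquad p(i,j)\le C_\epsilon/n\ \text{ for all }i,\qquad p(i,j)\ge c_{\epsilon,M}/n\ \text{ if }\theta_i\in[1/M,M]. \tag{10}$$

**(c)** By (10), $\eta_n\to0$. By (b), it remains to show that $\rho_n\to\rho$ in $L^1$. Passing to subsequences, we may assume that the convergence in (M) holds almost everywhere. Bounded convergence and monotonicity give $N/n\to1-F$ and $D/n\to F'$, locally uniformly on $(0,\infty)$. Hence $t_{\lceil ny\rceil-1}$ and $t_{\lceil ny\rceil}$ both tend to $F^{-1}(y)$. By (1),
$$\rho_n(x,y)\to\rho(x,y)\quad\text{for all }y\in(0,1)\text{ and all }x\text{ with }\theta_{\lceil nx\rceil}\to f(x). \tag{11}$$
Scheffé's lemma completes the proof. ∎

## 4. Three tools for cycles

Let $(X_l)$ be the Markov chain with transition matrix $p$. Since $p$ is doubly stochastic, a pointwise upper bound by a constant on a measure is preserved by each step of the chain.

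**Lemma 9 (orbits).** Assume (T) and fix $k$ and $M$. Uniformly over labels $i$ with $\theta_i\in[1/M,M]$, the total variation distance between $(\sigma^li)_{l\le k}$ and the chain $(X_l)_{l\le k}$ started at $i$ tends to zero. Moreover, $\mathbb P(\sigma^li\in H_n)\to0$ for $1\le l\le k$ whenever $|H_n|=o(n)$.

*Proof.* We have $N(t)\ge\frac n2e^{-M_0t}$ and $n-N(t)\ge\frac n2(1-e^{-t/M_0})$. So, as $\epsilon\to0$, the times corresponding to the two ends of the $\epsilon$-bulk tend to $0$ and $\infty$. Thus for large $n$, $X_1$ misses the $\epsilon$-bulk with probability at most some $\omega(\epsilon)$, where $\omega(\epsilon)\to0$. By (10) and double stochasticity,
$$\mathbb P(X_l\in H)\le\omega(\epsilon)+C_\epsilon|H|/n\qquad(l\ge1).$$
In particular, $X_1,\dots,X_k$ lie in the $\epsilon'$-bulk with probability arbitrarily close to one if $\epsilon'$ is small. By (10), the probability of doing so while repeating a vertex, or while using a transition of probability below $n^{-3}$, tends to zero. For every remaining path in the bulk, Theorem 1 applies with $\Delta=o(1)$. This proves the first claim, and the second then follows from the display. ∎

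**Lemma 10 (shuffling).** Suppose the weights in $B\subset[n]$ are within a factor $1+\delta$ of each other. Let $\pi$ be a permutation of $B$ independent of $\sigma$. Then $d_{TV}(\sigma,\sigma\circ\pi)\le\delta\sqrt{|B|}$. The two permutations have the same cycles avoiding $B$. If $\pi$ is uniform, the first-return map of $\sigma\circ\pi$ to $B$ is uniform and independent of $\sigma$.

*Proof.* The permutation $\sigma\circ\pi$ ranks the clocks $(T_{\pi(i)})$. The relative entropy between exponential laws whose rates have ratio $x$ is $x-1-\log x$, which here is at most $\delta^2$. Pinsker's inequality gives the bound. The two permutations agree outside $B$. If $\sigma_B$ is the first-return map of $\sigma$, then that of $\sigma\circ\pi$ is $\sigma_B\circ\pi$. ∎

**Closing cycles.** We expose cycles through open paths, as Gladkich and Peled [5] do for the Mallows model. Let $\ell_j$ be the least $l\ge1$ with $\sigma^l(j)\ge j$. Put
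$$\mathcal P_j=(j,\sigma j,\dots,\sigma^{\ell_j-1}j),\qquad v_j=\sigma^{\ell_j-1}j\le j .$$
The first $j-1$ draws determine $\mathcal P_j$, and they do not include $v_j$. The label $j$ is the maximum of its cycle exactly when $v_j$ is drawn at step $j$, and the cycle is then $\mathcal P_j$. Therefore
$$\mathbb P(\text{a cycle closes at step }j\mid\text{the first }j-1\text{ draws})=\theta_{v_j}/W_j. \tag{12}$$

## 5. Proof of Theorem 3

We shuffle a few labels of nearly equal weight, after showing that they cut $\sigma$ into short pieces. The last step is close to the criterion in [5, Section 4.5]. Let $U$ be a uniform label independent of $\sigma$.

**Step 1: orbits equidistribute.** We claim that for any deterministic $B\subset[n]$ and any $q_n\to\infty$, the function $h=\mathbf 1_B-|B|/n$ satisfies
$$\mathbb E\Big|\frac1{q_n}\sum_{l=1}^{q_n}h(\sigma^lU)\Big|\to0. \tag{13}$$

Couple two chains $X,X'$ with independent uniform starting points, keeping them together once they meet. Whenever both have weights in $[1/M,M]$, (10) lets us make them meet at the next step with probability at least $c_M>0$. Both chains are stationary, so Markov's inequality controls the number of other times. This gives
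$$|\mathbb Eh(X_0)h(X_l)|\le\mathbb P(X_l\ne X'_l)\le4\zeta(M)+(1-c_M)^{l/2}+o(1).$$
Hence $\lim_{q\to\infty}\limsup_n\mathbb E|q^{-1}\sum_{l=1}^qh(X_l)|=0$. By Lemma 9 the same holds with $\sigma^lU$ in place of $X_l$. Each $\sigma^lU$ is uniform and independent of $\sigma$. So cutting the sum in (13) into blocks of length $q$ proves the claim.

**Step 2: short cycles carry little mass.** Let $\varphi(\epsilon)$ be the limit superior of the probability that the cycle of $U$ has length at most $\epsilon n$. We claim that $\varphi(\epsilon)\to0$ as $\epsilon\to0$.

Partition the labels with weights in $[1/M,M]$ into at most $r_0(M,\delta)$ classes, each with weight ratios at most $1+\delta$. If $U$ lies in a class, choose $U'$ uniformly in that class. Let $\mathcal R(\sigma,x,y)$ be the event $y\in\{\sigma^lx:1\le l\le\epsilon n\}$. Each of $\mathcal R(\sigma,U,U')$ and $\mathcal R(\sigma,U',U)$ has probability at most $r_0\epsilon$.

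If the cycle of $U$ has length at most $\epsilon n$, then $\mathcal R(\sigma,U,U')$ or $\mathcal R(\sigma\circ(U\,U'),U',U)$ holds, according to whether $U'$ lies on that cycle. Lemma 10 gives $\varphi(\epsilon)\le\zeta(M)+2r_0\epsilon+2\delta$. Let $\epsilon\to0$, and then $\delta\to0$ and $M\to\infty$.

**Step 3: cutting.** Fix $r$. Choose a class $B$ with $|B|\ge c_rn$ and weight ratios at most $1+1/r$. Let $A$ be an independent uniform $r$-subset of $B$. For $a\in A$, let $nw_a$ be the number of labels $x$ whose orbit $x,\sigma x,\dots$ first meets $A$ at $a$.

Put $q=\lfloor\epsilon n\rfloor$. By Steps 1 and 2, the set $\{\sigma U,\dots,\sigma^qU\}$ contains at least $\epsilon|B|/2$ points of $B$, except with probability $\varphi(\epsilon)+o(1)$. So it misses $A$ with probability at most $\varphi(\epsilon)+(1-\epsilon/2)^r+o(1)$. On the other hand, at least $n(1-\sum_aw_a)+n\max_aw_a-q-1$ labels fail to reach $A$ within $q$ steps. Therefore
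$$\lim_{r\to\infty}\limsup_n\mathbb E\Big[1-\sum_aw_a+\max_aw_a\Big]=0. \tag{14}$$

**Step 4: gluing.** Let $\pi$ be a uniform permutation of $A$. By Lemma 10, $\sigma\circ\pi$ is within $r^{-1/2}$ of $\sigma$ in total variation. Its cycles avoiding $A$ have total normalised length $1-\sum_aw_a$. Its other cycles have normalised lengths $w(\mathcal C)=\sum_{a\in\mathcal C}w_a$, where $\mathcal C$ runs over the cycles of a permutation of $A$ that is uniform given $(\sigma,A)$.

Given the cycle type, each $\mathcal C$ is a uniform subset of its size. So $w(\mathcal C)$ has mean $\frac{|\mathcal C|}r\sum_aw_a$ and variance at most $\frac{|\mathcal C|}r\sum_aw_a^2$. Summing the variances gives
$$\mathbb E\max_{\mathcal C}\big|w(\mathcal C)-|\mathcal C|/r\big|\le\mathbb E\Big[1-\sum_aw_a\Big]+\big(\mathbb E\max_aw_a\big)^{1/2}.$$
Sorting does not increase the supremum distance. The theorem follows from (14) and the $\mathrm{PD}(1)$ limit for uniform permutations. ∎

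## 6. Proof of Theorem 4

We may again assume almost everywhere convergence in (M). Take $M$ such that $\{f=1/M\}$ is null. Let
$$G=\{i:\ n/M\le i\le n-n/M,\ \theta_i\ge1/M\},$$
and let $K_k^M$ count the $k$-cycles contained in $G$.

By (10), $p(i,j)\asymp1/n$ and $m_j\asymp n$ for $i,j\in G$. Joint factorial moments of the $K_k^M$ are sums over families of disjoint cycles, and Theorem 1 applies to each family with $\Delta=o(1)$. Dropping the requirement that the vertices be distinct changes the resulting sums by $O(1/n)$. With $p_G$ the restriction of $p$ to $G\times G$, we get
$$\mathbb E\prod_{k\le d}(K_k^M)_{r_k}=\prod_{k\le d}\big(\operatorname{tr}p_G^k/k\big)^{r_k}+o(1).$$
By (11) and bounded convergence, $\operatorname{tr}p_G^k/k\to\lambda_k^M$. Here $\lambda_k^M$ is $\lambda_k$ with each variable restricted to $\{x\in[1/M,1-1/M]:f(x)\ge1/M\}$. Thus the $K_k^M$ converge to independent Poisson variables, whose means increase to $\lambda_k$ as $M\to\infty$.

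It remains to prove
$$\lim_{M\to\infty}\limsup_n\mathbb P(K_k\ne K_k^M)=0. \tag{15}$$
This also shows that $K_k$ is tight. Since $K_k\ge K_k^M$ for every $M$, that forces $\lambda_k<\infty$.

Let $c$ be the constant in (E), take $\epsilon<c$, and put $H=\{j>(1-\epsilon)n\}$.

*Cycles avoiding $H$.* For $j\notin H$, at least $\epsilon n$ labels remain before draw $j$. So $W_j\ge c_\epsilon n$ by (T), and the probability in (12) is at most $C_\epsilon/n$. At most $k|G^c|$ of the paths $\mathcal P_j$ have $k$ vertices and meet $G^c$. The expected number of $k$-cycles that avoid $H$ and meet $G^c$ is therefore at most $C_\epsilon k|G^c|/n$. This vanishes as $n\to\infty$ and then $M\to\infty$.

*Cycles meeting $H$.* Let $i_*$ be a label of least weight among those exceeding $(1-c)n$. Suppose that $T_{i_*}\le x$ and that $u\in H$ lies on a $k$-cycle not containing $i_*$. Exchanging $T_u$ and $T_{i_*}$ produces a permutation whose $k$th power sends $i_*$ to $u$. The exchange multiplies the joint density of the clocks by
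$$\exp\big((\theta_u-\theta_{i_*})(T_u-T_{i_*})\big)\ge e^{-x/c}.$$
Sum over $u\in H$, and add the case where the cycle contains $i_*$. This gives
$$\mathbb P(\text{some $k$-cycle meets }H)\le e^{-cx}+(1+e^{x/c})\sum_{l=1}^k\mathbb P(\sigma^li_*\in H).$$
By Lemma 9, the right side vanishes as $n\to\infty$, then $\epsilon\to0$, then $x\to\infty$. This proves (15). ∎

## 7. Proof of Theorem 5

### 7.1 Condition (I)

Suppose the weights are a rearrangement of $w_1,\dots,w_n$, where $w_i\le Cw_{i'}$ whenever $1/2\le i/i'\le2$. This covers $w_i\asymp i^\alpha$. We check (I).

Put $u_i=w_it$. Let $n_-$ and $n_+$ count the indices with $u_i<1$ and $u_i\ge1$ respectively. Then $N(t)\le m(t)+n_-$ and $n-N(t)\le e\,m(t)+n_+$. So it suffices to show $\min(n_-,n_+)\le Cm(t)$. If both counts are positive, let $h$ be the last index such that $h$ and $h+1$ lie in different groups. Then $\min(n_-,n_+)\le h$. Also $u_i\asymp1$ for $h/2\le i\le h$, so $m(t)\ge ch$.

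From now on assume (I), and rescale so that $N(1)=n/2$. Integrating (I) gives $N(t)\le nt^{-c}$ for $t\ge1$ and $n-N(t)\le nt^c$ for $t\le1$. Taking $t=M$ and $t=1/M$ proves (T).

Put $d_j=\min(j,n+1-j)$. Then $m_j\ge cd_j$ for $j<n$. By (2), for all $k\ge1$,
$$p^k(i,j)\le C/d_j,\qquad\text{and so}\qquad\operatorname{tr}p^k\le CL. \tag{16}$$

**Lemma 11.** For all $i,j,k$, we have $|p^k(i,j)-1/n|\le e^{-ck/L^2}$.

*Proof.* Let $U$ be a uniform label and put $Y=\log T_U$. At the point $\log t$, the variable $Y$ has density $m(t)/n$ and distribution function $F_Y=1-N(t)/n$. So (I) is Cheeger's inequality for $Y$, and the standard argument (see [9]) applies. If $h$ is smooth and bounded and vanishes at the median, then
$$\mathbb Eh(Y)^2\le\int2|hh'|\min(F_Y,1-F_Y)\le C\,\mathbb E|h(Y)h'(Y)|.$$
By Cauchy–Schwarz, $\operatorname{Var}h(Y)\le C\,\mathbb Eh'(Y)^2$ for every smooth bounded $h$.

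Given $Y=\log t$, the label $U$ equals $i$ with probability $u_ie^{-u_i}/m(t)$, where $u_i=\theta_it$. We claim that $\operatorname{Var}(u_U\mid Y)\le CL^2$. There are three cases.

- If $N(t)$ and $n-N(t)$ are both at least $1/2$, then $m(t)\ge c/2$. Split the second moment at $u_i=4L$.
- If $n-N(t)<1/2$, then every $u_i<1$.
- If $N(t)<1/2$, then $u_*=\min_iu_i>1/2$. Label $i$ has conditional probability at most $(1+2(u_i-u_*))e^{-(u_i-u_*)}$. Split the second moment of $u_U-u_*$ at $4L$.

For $\psi:[n]\to\mathbb R$ of mean zero, put $h(y)=\mathbb E[\psi(U)\mid Y=y]$. Differentiating gives $h'(y)=-\operatorname{Cov}(\psi(U),u_U\mid Y=y)$. Hence
$$\operatorname{Var}h(Y)\le CL^2\,\mathbb E\operatorname{Var}(\psi(U)\mid Y)=CL^2\big(\operatorname{Var}\psi(U)-\operatorname{Var}h(Y)\big).$$
The conditional mean of $h(Y)$ given $T_U\in(t_{j-1},t_j]$ is $(p^{\mathsf T}\psi)(j)$. So $\|p^{\mathsf T}\psi\|_2^2\le(1-c/L^2)\|\psi\|_2^2$. Iterate, and bound matrix entries by the operator norm. ∎

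We fix the parameters
$$k_0=\lceil L^4\rceil,\quad k_1=\lceil n^{0.41}\rceil,\quad R=\lceil L^{50}\rceil,\quad b=\lceil n^{3/5}\rceil,\quad J=\{j:d_j\ge R\}.$$
By Lemma 11, $1/(2n)\le p^k(i,j)\le2/n$ for $k\ge k_0$. Also the series defining $\Lambda_n$ converges, and
$$\Lambda_n=L+\sum_{k<2k_0}\frac{\operatorname{tr}p^k}k+O(\log L). \tag{17}$$

By (T), at least $n/4$ labels in $[n/4,3n/4]$ have weights in a fixed interval $[1/M,M]$. Sort them by weight and cut them into groups of size $b$. Some group $B$ has weight ratios at most $1+Cb/n$. By Lemma 10, shuffling $B$ changes the law of $\sigma$ by $O(b^{3/2}/n)=o(1)$. The main task is therefore to count the cycles that avoid $B$.

### 7.2 The first and last draws

**Lemma 12.** The number of cycles whose maximum lies outside $J$ is $O_{\mathbb P}((\log L)^2)$.

*Proof.* Define times $s_1<s_2<s_3<s_4$ by
$$n-N(s_1)=N(s_4)=1/R,\qquad n-N(s_2)=N(s_3)=2R .$$
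By (I), $\log(s_2/s_1)$ and $\log(s_4/s_3)$ are $O(\log R)$. By the Markov and Chebyshev inequalities, whp the first $R$ clocks ring in $[s_1,s_2]$ and the last $R$ ring in $[s_3,s_4]$. Also whp at most $4R$ clocks ring before $s_2$, and at most $4R$ ring after $s_3$. In continuous time, cycles close with intensity $\theta_{v_j}$ during $(S_{j-1},S_j]$.

Whp $\theta_iT_i\le2\log R$ for all $i\le4R+1$. Since $v_j\le j$, the intensity at time $s\in[s_1,s_2]$ is then at most $2\log R/s$.

Whp $\theta_iT_i\le2L$ for all $i$. By memorylessness, whp $\theta_i(T_i-s_3)\le2\log R$ for all clocks that ring after $s_3$. The intensity at $s\in[s_3,s_4]$ is then at most $\min\{2L/s_3,\ 2\log R/(s-s_3)\}$.

So whp the integrated intensity over the two intervals is at most $C(\log L)^2$. Stop the count when its integrated intensity reaches this value, and apply Markov's inequality. ∎

### 7.3 Two long orbits

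Let $\nu$ be the probability measure on $J$ proportional to $1/d_j$. Then $c/(Ld_j)\le\nu(j)\le1/R$ on $J$.

**Lemma 13.** Let $U,U'$ have law $\nu$, independently of each other and of $\sigma$. The law of $(\sigma^lU,\sigma^lU')_{0\le l\le k_1}$ is within $L^{-10}$ in total variation of that of two independent $p$-chains started from $\nu$.

*Proof.* We apply Theorem 1 to the $2k_1$ edges of the two chains, as in (9). The law of $X_l$ is pointwise at most $1/R$ for all $l$, and at most $2/n$ for $l\ge k_0$. Hence
$$\Sigma:=\sum_{l\le k_1}\mathbb E\,d_{X_l}^{-1/2}\le C\big(k_0R^{-1/2}+k_1n^{-1/2}\big)\le CL^{-21}.$$

First consider repeated vertices. By (16), repeats within one chain at lag less than $k_0$ have total probability at most $Ck_0\Sigma$. Coincidences between the first $k_0$ vertices of the two chains have probability at most $k_0^2/R$. All other coincidences have total probability at most $Ck_1^2/n$. Next, a transition of probability below $n^{-3}$ is used with probability at most $2k_1/n^2$. We exclude that event, so that every value of $\chi$ is at most $3L$.

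Let an edge $a=(i_a,j_a)$ end at time $l_a$ of its chain. Call an edge $a'$ *far* from $a$ if $l_{a'}>k_0$ and $|l_{a'}-l_a|>k_0$. At most $8k_0$ edges are not far from $a$, and together they contribute at most $CL^5$ to $\kappa_a$.

If $a'$ is far from $a$, the bound $p^k\le2/n$ for $k\ge k_0$ gives
$$\mathbb P(j_a=j,\ i_{a'}=i,\ j_{a'}=j')\le4\,\nu'(j)\,p(i,j')/n$$
for a probability measure $\nu'$. Here $\nu'$ is uniform if $a'$ precedes $a$ in the same chain, and is the law of $j_a$ otherwise. By (8),
$$\mathbb E\big[\chi_{j_a}(i_{a'},j_{a'})/m_{j_a};\ j_a<n\big]\le8/n .$$
Altogether, $\min(1,\Delta)$ contributes at most $CL^9\Sigma+CL^4k_1^2/n=O(L^{-12})$. The first term also covers the event that some $j_a=n$, since $d_n=1$. All the errors above are $o(L^{-10})$. ∎

### 7.4 Poisson approximation

Call a cycle *regular* if it avoids $B$ and its maximum lies in $J$. Give a closed walk $(x_0,\dots,x_{k-1})$ the weight $p(x_0,x_1)\cdots p(x_{k-1},x_0)$. For $k\le k_1$, let $\mu_k$ be the total weight of the closed walks that avoid $B$ and satisfy $x_0\in J$ and $x_1,\dots,x_{k-1}<x_0$. Put $\mu_k=0$ for $k>k_1$. Rotating the walks shows that $k\mu_k\le\operatorname{tr}p^k$, so $\sum_k\mu_k\le CL^2$.

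**Lemma 14.** Fix disjoint sets of lengths $\mathcal K_1,\dots,\mathcal K_d\subset\mathbb N$. The numbers of regular cycles with lengths in these sets are within $o(1)$ in total variation of independent Poisson variables with means $\sum_{k\in\mathcal K_r}\mu_k$.

*Proof.* Fix one of the sets, $\mathcal K$. By (12), the sum of the conditional closing probabilities is
$$\mathcal A=\sum_{j\in J}\mathbf 1\{\ell_j\in\mathcal K,\ \mathcal P_j\text{ avoids }B\}\,\theta_{v_j}/W_j .$$
We first show that $\mathcal A-\sum_{k\in\mathcal K}\mu_k\to0$ in probability. Put
$$\phi_j(v)=\theta_v\mathbf 1\{\theta_vt_j\le3L\}/D(t_j)\le CL/d_j .$$
Apply Lemma 8 with $I_\pm=\emptyset$ and $\delta=L^{-12}$, so that $S=S_{j-1}$ and $V=W_j$. Whp we also have $\max_i\theta_iT_i\le2L$. Therefore, whp,
$$\theta_{v_j}/W_j=(1+O(L^{-11}))\,\phi_j(v_j)\qquad\text{for all }j\in J. \tag{18}$$

For a sequence $x=(x_0,\dots,x_{k_1})$ with $x_0\in J$, let $\ell$ be the least $l\ge1$ with $x_l\ge x_0$. If $\ell$ exists, lies in $\mathcal K$, and $x_0,\dots,x_{\ell-1}\notin B$, put $\Phi(x)=\phi_{x_0}(x_{\ell-1})/\nu(x_0)$. Otherwise put $\Phi(x)=0$. Then $0\le\Phi\le CL^2$. With $U$ as in Lemma 13, let
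$$\hat{\mathcal A}=\mathbb E\big[\Phi((\sigma^lU)_{l\le k_1})\mid\sigma\big].$$

The chain avoids $B$ for $k_1$ steps with probability at most $(1-b/2n)^{\lfloor k_1/k_0\rfloor}\le1/n$. So, by Lemma 13, the sum of $\phi_j(v_j)$ over paths that avoid $B$ and have $\ell_j>k_1$ has expectation $O(L^{-8})$. Together with (18), this shows that $\mathcal A-\hat{\mathcal A}\to0$ in probability. Applying Lemma 13 to the product of $\Phi-\mathbb E\Phi(X)$ over the two orbits gives
$$\mathbb E\big(\hat{\mathcal A}-\mathbb E\Phi(X)\big)^2\le CL^4L^{-10}\to0 .$$

From $v$, the chain jumps into $[j,n]$ with probability $e^{-\theta_vt_{j-1}}$. For $j\in J$,
$$e^{-\theta_vt_{j-1}}\phi_j(v)=p(v,j)(1+O(L/R))+O(n^{-2}).$$
This follows from (2) and (6) when $\theta_vt_j\le3L$. Otherwise $\phi_j(v)=0$ and $p(v,j)\le n^{-2}$. Summing over paths gives $\mathbb E\Phi(X)=\sum_{k\in\mathcal K}\mu_k+O(L^3/R+k_1/n)$. This proves the claim about $\mathcal A$.

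We finish with the usual Poisson embedding (compare [7]). Let $\pi_{j,r}$ be the conditional probability of closing a regular cycle with length in $\mathcal K_r$ at step $j$, and let $\pi_j=\sum_r\pi_{j,r}$. Take $d$ independent unit-rate Poisson processes. At step $j$, read the next unused interval of length $\pi_{j,r}$ in the $r$th process. The resulting counts can be coupled with the outcome of step $j$ so that they disagree with conditional probability at most $\pi_j^2$.

By (18), whp $\sum_j\pi_j^2\le CL^2/R\to0$, so whp there is no disagreement. The total length read from the $r$th process is $\sum_{k\in\mathcal K_r}\mu_k+o_{\mathbb P}(1)$. Whp that process has no point between this length and $\sum_{k\in\mathcal K_r}\mu_k$. ∎

### 7.5 The means

The quantity $k\mu_k$ is the weight of all closed walks of length $k$ that avoid $B$ and whose maximum is attained once and lies in $J$. So $\operatorname{tr}p^k-k\mu_k$ is at most the weight of the closed walks that meet $B$, meet $J^c$, or repeat a vertex.

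*Lengths $k<2k_0$.* We use (16) four times.

- Walks with $d_{x_0}<R^2$ have weight $O(\log L)$.
- The other walks meeting $J^c$ have weight at most $\sum_{1\le l<k}\sum_{y\notin J}\sum_xp^l(x,y)\,CR^{-2}\le Ck/R$.
- Walks inside $J$ with a repeated vertex have weight at most $k^2\sum_{x\in J}Cd_x^{-2}\le Ck^2/R$.
- Walks meeting $B$ have weight at most $Ckb/n$.

Hence, uniformly in this range,
$$k\mu_k=\operatorname{tr}p^k+O(\log L). \tag{19}$$

*Lengths $2k_0\le k\le n/b$.* Walks meeting $B\cup J^c$ have weight at most $Ckb/n$. Walks with a repeated vertex have weight at most
$$k\sum_{1\le l\le k/2}\sum_xp^l(x,x)\,p^{k-l}(x,x)\le Ck^2L/n\le Ckb/n .$$
With Lemma 11, this gives $k\mu_k=1+O(kb/n)$. These lengths contribute $\log(n/b)+O(\log L)$ to $\sum_k\mu_k$.

*Lengths $k>n/b$.* Test the walk at multiples of $k_0$, and bound its last $k_0$ steps by $2/n$. This gives $k\mu_k\le2(1-b/2n)^{\lfloor k/k_0\rfloor-1}$. These lengths contribute $O(\log k_0)$.

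Combining the three ranges with (17),
$$\sum_k\mu_k=\Lambda_n-\log b+O((\log L)^2). \tag{20}$$

### 7.6 Conclusion

**(a)** By Lemma 10, we may replace $\sigma$ by $\sigma\circ\pi$ with $\pi$ a uniform permutation of $B$. The cycles are then of three kinds.

- Cycles meeting $B$ correspond to the cycles of a uniform permutation of $b$ points, independent of $\sigma$. Their number is asymptotically normal with centring and variance $\log b$.
- By Lemma 14, the number of regular cycles is asymptotically Poisson with mean $\sum_k\mu_k$. It is a function of $\sigma$.
- By Lemma 12, there are $O_{\mathbb P}((\log L)^2)$ other cycles.

By (17), $\Lambda_n\ge L-O(\log L)$. Part (a) now follows from (20).

**(b)** After the same replacement, a cycle of length at most $d$ meeting $B$ corresponds to a cycle of length at most $d$ of the uniform permutation. There are $O_{\mathbb P}(1)$ of these. Apply Lemmas 12 and 14, and add independent Poisson variables of means $\operatorname{tr}p^k/k-\mu_k$. These means are $O(\log L)$ by (19).

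**(c)** Under (E), at least $cn$ weights lie in $[c,1/c]$, so (T) holds without rescaling. Call a label *late* if it exceeds $(1-c)n$, and let $i_*$ be a late label of least weight. If $j$ is not late, then $p(i,j)\le\theta_i/D(t_j)\le C/n$. If $i$ is late, then $p(i,j)\le c^{-2}p(i_*,j)$ by (1).

Put $w(j)=1/n+p(i_*,j)$. Then $p(j,j)\le Cw(j)$. Splitting according to whether the middle vertex is late gives $p^2(i,j)\le Cw(j)$, and hence $p^k(i,j)\le Cw(j)$ for all $k\ge2$. So $\operatorname{tr}p^k\le2C$ for all $k$, and (17) finishes the proof. ∎

## 8. Proof of Theorem 6

By Theorem 5 and (17), it suffices to show that $a_k$ decays geometrically and that
$$\operatorname{tr}p^k=a_kL+O((\log L)^4)\qquad\text{uniformly in }k\ge1. \tag{21}$$

Reverse both labels and positions by $x=n+1-i$. This preserves traces, and now $\theta_x=x^\alpha$. With $E_1,E_2,\dots$ independent standard exponentials, the chain can be realised as
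$$X_l=\lceil N(E_l/X_{l-1}^\alpha)\rceil .$$

Put $M_l=\gamma E_l^{-1/\alpha}$ and $\Pi_l=M_1\cdots M_l$. Then $\log M_l$ has density $g$, which is bounded and Lipschitz and satisfies $g(s)\le Ce^{s/2}$. Since $\mathbb EM_1^{-1}=1$, Jensen's inequality gives $\beta:=\mathbb EM_1^{-1/2}<1$. Therefore
$$a_k=\mathbb E\,g(-\log\Pi_{k-1})\le C\beta^{k-1}. \tag{22}$$

The labels in $[x/2,x]$ give $D(t)\ge cx\,\theta_xe^{-\theta_xt}$. By (1) and double stochasticity,
$$p^k(x,y)\le C/x\qquad(k\ge1). \tag{23}$$
Put $H=\exp((\log L)^4)$. By (23), the diagonal entries with $x\notin[H,n/H]$ contribute $O(\log H)$ to the trace. So (21) follows once we prove
$$x\,p^k(x,x)=a_k+O(L^{-2})\qquad(H\le x\le n/H,\ k\ge1). \tag{24}$$

Write $z=\gamma t^{-1/\alpha}$. For $z\le2n/\sqrt H$, comparison of sums with integrals gives
$$N(t)=z+O(1),\qquad m(t)=z/\alpha+O(1). \tag{25}$$
Indeed, the summands have bounded total variation as functions of $x$. The integrals beyond $n$ are $o(1)$ because $n^\alpha t\ge L^2$.

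For $x\in[H,n/H]$, the times averaged over in (1) have $N(t)\in[x-1,x]$, and hence $z=x+O(1)$. Also $\theta_yte^{-\theta_yt}=g(\log(z/y))/\alpha$. So, uniformly in $y$,
$$x\,p(y,x)=g(\log(x/y))+O(1/H). \tag{26}$$

Start the chain at $x$ and put $k_*=\lceil(\log L)^2\rceil$. Except with probability $O(L^{-2})$, we have $L^{-3}\le E_l\le L$ for all $l\le k_*$. On this event $|\log\Pi_l|=O((\log L)^3)$, so $x\Pi_l\in[\sqrt H,n/\sqrt H]$. By (25) and induction, $X_l=X_{l-1}M_l+O(1)$ and
$$X_l=x\Pi_l\big(1+O(lH^{-1/2})\big)\qquad(l\le k_*). \tag{27}$$

For $k\le k_*+1$, (26) and (27) give
$$x\,p^k(x,x)=\mathbb E\big[x\,p(X_{k-1},x)\big]=\mathbb E\,g(-\log\Pi_{k-1})+O(L^{-2}),$$
which is (24).

For $k>k_*+1$, (16) and (23) give $p^{k-k_*}(y,x)\le C\min(1/x,1/y)$. Since $\min(1,s)\le\sqrt s$,
$$x\,p^k(x,x)\le C\,\mathbb E\min(1,x/X_{k_*})\le C\beta^{k_*}+CL^{-2}=O(L^{-2}).$$
By (22), $a_k=O(L^{-2})$ in this range as well. This proves (24), and with it the theorem. ∎
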